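\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{tom}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\begin{document}
\title{Special Lagrangian Fibrations via Torus Action:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Goldstein's theorem that a Calabi-Yau manifold $M^{2n}$ with $H^1(M,\mathbb{R})=0$ and a Hamiltonian $(n-1)$-torus action has a Special Lagrangian fibration with conical singularities. We work in one holomorphic chart around a singular point and integrate the moment map along straight segments. A rescaling of the coordinates by positive functions then turns the fiber into the product of a Harvey-Lawson cone and a ball. This also identifies the cone, and shows that the identification extends to a diffeomorphism of ambient neighbourhoods.
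\end{abstract}

\section{Introduction}
In this paper we will reprove, by an elementary computation, the fibration theorem of Goldstein (Theorem 2 of \cite{Gold}; see also \cite{Duke}). It is stated in terms of the following notion.
\begin{dfn}
A calibrated fibration of a Riemannian manifold $M$ with a calibration consists of a map $\alpha$ of $M$ onto a topological space and a set $S\subset M$, with two properties:

i) Near each point $m\in M-S$, the fiber $L_m$ through $m$ is a smooth calibrated submanifold.

ii) Locally, $S$ is covered by finitely many submanifolds of codimension at least 4.
\end{dfn}
By a Calabi-Yau manifold we mean a connected K\"ahler manifold $(M^{2n},\omega)$ together with a nowhere zero holomorphic $n$-form $\varphi$. The metric need not be complete or Ricci-flat. An $n$-dimensional submanifold is Special Lagrangian (SLag) if $\omega$ and $\mathrm{Im}\,\varphi$ restrict to zero on it. For the conformal metric in which $|\varphi|=2^{n/2}$, the form $\mathrm{Re}\,\varphi$ is a calibration, and it calibrates every suitably oriented SLag submanifold (see \cite{HL}, Section III.1). A point is regular for a torus action if its stabilizer is finite. We will prove:
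\begin{tom}[Goldstein]
Let $T^{n-1}$ act effectively on a Calabi-Yau manifold $M^{2n}$ with $H^1(M,\mathbb{R})=0$. Assume that the action is Hamiltonian and preserves $\varphi$. Then there is a calibrated fibration of $M$ over an open set in $\mathbb{R}^n$, whose singular set $S$ consists of the non-regular points. The fibers are smooth and SLag away from countably many $(n-2)$-planes in the base, and every component of a smooth fiber is diffeomorphic to $T^{n-1}\times\mathbb{R}$. The singular points of a fiber have codimension at least 2 in it, and around each of them the fiber is diffeomorphic to a cone times a ball.
\end{tom}
The fibration is $\alpha=(\mu,\mathrm{Im}\,f)$, where $\mu$ is the moment map and $f$ is an invariant holomorphic function. It generalizes an example of Harvey and Lawson \cite{HL}, and was found independently by Gross \cite{Gross}. The difficulty lies at the points of $S$, both in describing the fiber and in showing that the image is open. In \cite{Gold} this is done by a local symplectic reduction, the equivariant Darboux theorem, and a second reduction to a singular surface. On that surface the gradient lines of $\mathrm{Re}\,f$ that end at the vertex are shown to be finite in number, and a limit from nearby levels shows that there is at least one. Later work on such singular points also starts from Darboux-type models. Karshon and Tolman \cite{KT} attach a defining monomial to the model. Sepe and Tolman \cite{ST} use it to straighten an invariant function by a homeomorphism of the reduced surface.

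In Section 2 we keep the complex structure standard instead of the symplectic form. Near a point of $S$ we find holomorphic coordinates in which, up to additive constants,
\[ f=z_0\cdots z_l ~ , ~~~ \mu_j=a_j|z_0|^2-b_j|z_j|^2 ~~~ (1\leq j\leq l) \]
with smooth positive functions $a_j,b_j$. The second formula comes from the identity $g(A-B,A+B)=|A|^2-|B|^2$ and one integration. Multiplying $z_j$ by $\sqrt{b_j/a_j}$ removes the coefficients from the equations $\mu_j=0$ and does not change the argument of the monomial. The cone, the set $S$, the planes and the openness can then all be read off. No reduction, Darboux theorem, gradient flow or limiting argument is needed. In Section 3 we look at two examples.

The map $\alpha$, the computation at regular points and the description of the stabilizers are taken from \cite{Gold}, and we include their proofs. (Compare \cite{MS} for the stabilizers in the $G_2$ case.) The linearization by averaging goes back to H. Cartan and Bochner \cite{Boch}. Integrating along segments and absorbing the coefficients into the coordinates is the familiar method of the Morse lemma (see \cite{Mil}, Section 2). When the K\"ahler potential depends only on the $|z_j|$, a formula for $\mu$ of the above shape appears in \cite{Gross}, Corollary 1.3. Our contribution is to obtain it in general, in Lemma 2, and to deduce the theorem from it.

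\section{Torus action and the fibration}
Let $M$ and $T=T^{n-1}$ be as in the theorem. The action preserves the complex structure $J$ and the metric $g$, where $\omega=g(J\cdot,\cdot)$. We regard tangent spaces as complex vector spaces by means of $J$, so that $\varphi$ is complex multilinear. A basis of the Lie algebra of $T$ gives invariant vector fields $X_1,\ldots,X_{n-1}$ and components $\mu_1,\ldots,\mu_{n-1}$ of the moment map, with
\begin{equation}\label{mom}
d\mu_j=i_{X_j}\omega=g(JX_j,\cdot).
\end{equation}
The function $X_k\mu_j=\omega(X_j,X_k)$ is constant on each orbit, and it vanishes where $\mu_j$ is maximal on that orbit. So the orbits are isotropic and $\mu$ is invariant.

By Cartan's formula, contraction with $X_j$ takes closed invariant forms to closed invariant forms. Since $H^1(M,\mathbb{R})=0$, there is therefore a function $f:M\to\mathbb{C}$ with
\begin{equation}\label{df}
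df=\varphi(X_1,\ldots,X_{n-1},\cdot).
\end{equation}
This form is complex linear and kills every $X_j$, so $f$ is holomorphic and invariant. We put
\[ \alpha=(\mu_1,\ldots,\mu_{n-1},\mathrm{Im}\,f):M\to\mathbb{R}^n. \]
Changing the basis, or adding constants to $\mu$ and $f$, only composes $\alpha$ with an affine automorphism of $\mathbb{R}^n$. Let $S$ be the set of non-regular points, and for $l\geq 1$ let
\[ C_l=\{\zeta\in\mathbb{C}^{l+1} ~:~ |\zeta_0|=\cdots=|\zeta_l| ~,~ \mathrm{Im}(\zeta_0\cdots\zeta_l)=0\}. \]
This is the cone of Harvey and Lawson over the two $l$-tori on which $|\zeta_j|=1$ and $\zeta_0\cdots\zeta_l=\pm1$. We prove the theorem in the following more precise form.
\begin{thm}
i) The map $\alpha$ is open, and it is a calibrated fibration over $\alpha(M)$ with singular set $S$.

ii) The set $\alpha(S)$ lies in a countable union of $(n-2)$-planes. Every fiber disjoint from $S$ is a smooth SLag submanifold.

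iii) Every connected component of a smooth fiber is diffeomorphic to $T^{n-1}\times\mathbb{R}$.

iv) Let $m\in S$ have a stabilizer of dimension $l$. In suitable smooth coordinates on $M$ centered at $m$, the fiber $L_m$ is $C_l\times\{0\}\times B$, where $B$ is a ball in $\mathbb{R}^{n-1-l}$. Its singular points there are those of $L_m\cap S=\{0\}\times\{0\}\times B$, and they have codimension $l+1\geq2$ in $L_m$.
\end{thm}
Fix any point $m\in M$. Let $H$ be its stabilizer, $l=\dim H$, and let $V$ be the tangent space to the orbit at $m$. As $V$ is isotropic, it is orthogonal to $JV$. So a real basis of $V$ is a complex basis of $V_{\mathbb{C}}=V\oplus JV$, and $W=V_{\mathbb{C}}^{\perp}$ has complex dimension $l+1$. In particular, (\ref{df}) shows that
\begin{equation}\label{S}
S=\{df=0\}.
\end{equation}
\begin{lem}
There are holomorphic coordinates $(z,w)\in\mathbb{C}^{l+1}\times\mathbb{C}^{n-1-l}$ centered at $m$, whose two factors are tangent to $W$ and $V_{\mathbb{C}}$ at $m$, in which $H$ fixes $w$ and acts on $z=(z_0,\ldots,z_l)$ as the group of all diagonal matrices in $SU(l+1)$. In particular $T$ acts freely on $M-S$.
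\end{lem}
{\bf Proof:} An isometry of a connected manifold is determined by its value and differential at one point, so $H$ acts faithfully on $T_mM$. It fixes $V_{\mathbb{C}}$ pointwise and preserves $g$, $J$ and $\varphi$, hence it embeds in $SU(W)$. Being Abelian, it is diagonal in some unitary basis of $W$. The diagonal subgroup of $SU(W)$ is connected and has dimension $l$, so it equals $H$. For $l=0$ this says that $H$ is trivial.

Now take a holomorphic map $\psi$ from a small geodesic ball around $m$ to $T_mM$, with $\psi(m)=0$ and $d\psi_m=\mathrm{id}$. The average of $h_{\ast}^{-1}\circ\psi\circ h$ over $h\in H$ has the same properties and is $H$-equivariant. Near $m$ it is the required chart. Q.E.D.

\medskip
Suppose that $m\in S$, so $l\geq1$. We normalize $\mu(m)=0$ and $f(m)=0$. Write $\partial_j=\partial/\partial(\mathrm{Re}\,z_j)$, and let $E_j=z_j\partial_j$ be the real radial vector field of the $z_j$-plane. By Lemma 1 we can choose the basis of the Lie algebra so that
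\begin{equation}\label{X}
X_j=J(E_j-E_0) ~~~ (1\leq j\leq l).
\end{equation}
The remaining fields $X_{l+1},\ldots,X_{n-1}$ then give a basis of $V$ at $m$.
\begin{lem}
The coordinates of Lemma 1 can be chosen so that, on a polydisc $U$ centered at $m$,
\[ f=z_0\cdots z_l ~ , ~~~ \mu_j=a_j|z_0|^2-b_j|z_j|^2 ~~~ (1\leq j\leq l), \]
where $a_j$ and $b_j$ are smooth positive functions on $U$.
\end{lem}
{\bf Proof:} The Taylor series of $f$ contains only $H$-invariant monomials, and these are products of a power of $z_0\cdots z_l$ with a monomial in $w$. The subspace $\{z=0\}$ is fixed by $H$, so $f$ vanishes on it by (\ref{S}). Hence $f=c\,z_0\cdots z_l$ with $c$ holomorphic and $H$-invariant. We evaluate (\ref{df}) on $E_0$. By (\ref{X}) and the skew-symmetry of $\varphi$,
\[ \Big(c+z_0\frac{\partial c}{\partial z_0}\Big)\,z_0\cdots z_l
= i^l\,z_0\cdots z_l\;\varphi(\partial_1,\ldots,\partial_l,X_{l+1},\ldots,X_{n-1},\partial_0). \]
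At $m$ the arguments of $\varphi$ form a complex basis of $T_mM$. Cancelling the monomial, we get $c(m)\neq0$. So we may replace the coordinate $z_0$ by $cz_0$. The new coordinates still satisfy Lemma 1 and (\ref{X}), and now $f=z_0\cdots z_l$. Let $U$ be a small polydisc in these coordinates.

Fix $j$ with $1\leq j\leq l$. By (\ref{mom}) and (\ref{X}),
\begin{equation}\label{key}
d\mu_j(E_0+E_j)=g(E_0-E_j,E_0+E_j)=|z_0|^2|\partial_0|^2-|z_j|^2|\partial_j|^2,
\end{equation}
where vectors are measured with $g$. For $p\in U$ and $0\leq t\leq1$, let $p_t$ be the point obtained from $p$ by multiplying $z_0$ and $z_j$ by $t$. The field $X_j$ vanishes on the connected set $\{z_0=z_j=0\}$, which contains $m$ and $p_0$. So $\mu_j(p_0)=0$. The velocity of the path $p_t$ is $t^{-1}(E_0+E_j)$, and integrating (\ref{key}) along it gives
\[ \mu_j(p)=|z_0(p)|^2\int_0^1 t\,|\partial_0|^2(p_t)\,dt-|z_j(p)|^2\int_0^1 t\,|\partial_j|^2(p_t)\,dt. \]
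Both integrals are smooth positive functions of $p$. Q.E.D.

\medskip
\noindent{\bf Proof of Theorem 1:} First let $m\notin S$. Then $W$ is a complex line, and $df$ vanishes on $V_{\mathbb{C}}$ and maps $W$ isomorphically onto $\mathbb{C}$. Let $u\in W$ satisfy $df(u)=1$. By (\ref{mom}) we have $\ker d\mu=(JV)^{\perp}=V\oplus W$, so
\[ \ker d\alpha=V\oplus\mathbb{R}u. \]
This space has dimension $n$, so $\alpha$ is a submersion at $m$. It is Lagrangian, because the forms $i_{X_j}\omega=d\mu_j$ vanish on it. It is Special, because $\varphi(X_1,\ldots,X_{n-1},u)=1$ is real. Thus all fibers are smooth and SLag outside $S$.

Next we prove {\bf ii)}. Let $m\in S$ and take the chart $U$ of Lemma 2. By (\ref{S}), $S\cap U$ is the critical set of $z_0\cdots z_l$. This is the union of the submanifolds
\[ Z_{jk}=\{z_j=z_k=0\} ~~~ (0\leq j<k\leq l), \]
which have real codimension 4, are connected and contain $m$. Put $X_0=0$ and $\mu_0=0$. The field $X_j-X_k=J(E_j-E_k)$ vanishes on $Z_{jk}$, so $\mu_j=\mu_k$ there. Also $f=0$ there. Hence $\alpha(Z_{jk})$ lies in an $(n-2)$-plane. Countably many such charts cover $S$, and ii) follows.

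Now we prove {\bf iv)}. In the same chart put
\[ \zeta_0=z_0 ~ , ~~~ \zeta_j=\sqrt{b_j/a_j}\;z_j ~~~ (1\leq j\leq l). \]
Then $\mu_j=a_j(|\zeta_0|^2-|\zeta_j|^2)$, and $f$ is a positive function times $\zeta_0\cdots\zeta_l$. So in $U$ the fiber $L_m$ is given by
\[ \zeta\in C_l ~ , ~~~ \mu_{l+1}=\cdots=\mu_{n-1}=0. \]
At $m$ each $d\zeta_j$ is a positive multiple of $dz_j$, so $d\zeta$ is surjective with kernel $V_{\mathbb{C}}$. By (\ref{mom}), the forms $d\mu_{l+1},\ldots,d\mu_{n-1}$ are independent on this kernel. We can therefore add $n-1-l$ real functions $x$ to obtain smooth coordinates $(\zeta,(\mu_{l+1},\ldots,\mu_{n-1}),x)$ centered at $m$, ranging over a product of three small balls. In these coordinates $L_m=C_l\times\{0\}\times B$.

A nonzero point of $C_l$ has no zero coordinate, so $L_m$ meets $S=\bigcup Z_{jk}$ exactly where $\zeta=0$. These points are indeed singular. A cone which is a submanifold near its vertex coincides with its tangent space there, and $C_l\times\mathbb{R}^{n-1-l}$ is not a linear space: $C_l$ contains $(\pm1,1,\ldots,1)$ but not their midpoint. This proves iv).

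For {\bf i)} only the openness remains. By iv), every neighbourhood of any point $m\in M$ contains a regular point of $L_m$. There $\alpha$ is a submersion, so the image of the neighbourhood is a neighbourhood of $\alpha(m)$.

Finally we prove {\bf iii)}. Let $L$ be a component of a smooth fiber. It misses $S$ by iv), so by Lemma 1 it is a principal $T$-bundle over the connected 1-manifold $L/T$. The function $\mathrm{Re}\,f$ descends to $L/T$ and has no critical points there, since $df(u)=1$. So $L/T$ is a line rather than a circle, and the bundle is trivial. Q.E.D.

\medskip
\noindent{\bf Remark}: The coordinates in iv) straighten the fiber through $m$. Because of the positive factors in $\mu_j$ and $f$, they need not take the nearby fibers to those of the flat model, and the theorem does not require this.

\section{Examples}
We illustrate Lemma 2 and the planes in part ii).
\subsection{$\mathbb{C}^n$}
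Let $T$ be the diagonal torus of $SU(n)$ and $\varphi=dz_0\wedge\cdots\wedge dz_{n-1}$. Then $f=(-i)^{n-1}z_0\cdots z_{n-1}$. For the flat metric the integrals in Lemma 2 give $a_j=b_j=1/2$, and $\alpha$ is the fibration of \cite{HL}. For any other $T$-invariant K\"ahler metric on $\mathbb{C}^n$ the function $f$ is the same, and the integral formula for $\mu_j$ holds on all of $\mathbb{C}^n$.

\subsection{The surfaces $xy=P(t)$}
Let $P$ be an entire function with simple zeros $t_1,t_2,\ldots$, and let $M=\{xy=P(t)\}\subset\mathbb{C}^3$. We take the induced metric, the residue form $\varphi=dx\wedge dt/x$, and the circle action $(e^{i\theta}x,e^{-i\theta}y,t)$. The complement of the curve $x=0$ is $\mathbb{C}^{\ast}\times\mathbb{C}$, so $\pi_1(M)$ is generated by an orbit. This orbit contracts to a fixed point, hence $H^1(M,\mathbb{R})=0$. Here $f=it$ and
\[ \alpha=\big(\tfrac12(|y|^2-|x|^2),\,\mathrm{Re}\,t\big) ~ , ~~~ \alpha(S)=\{(0,\mathrm{Re}\,t_k)\}. \]
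By the Weierstrass theorem we can take $t_k=q_k+ik$, where $q_k$ runs through the rationals. Then $\alpha(S)$ is dense in a line. So the countable union in ii) cannot in general be chosen locally finite.

\end{document}
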